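\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}

\title[The Aharoni--Zerbib Conjecture for Random Hypergraphs]{The Aharoni--Zerbib Conjecture for Random Hypergraphs Through Online Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $r$-uniform hypergraph $H$, let $\nu(H)$ be the largest number of edges no two of which share $r-1$ vertices, and let $\tau(H)$ be the smallest number of $(r-1)$-sets such that every edge contains one of them. Extending Tuza's conjecture, Aharoni and Zerbib conjectured that $\tau(H)\le\lceil (r+1)/2\rceil\,\nu(H)$. Basit and Galvin proved this for the random hypergraph $H_r(n,p)$ when $r\le5$ and left the case $r\ge 6$ open. We prove it for every $r$ and every $p=p(n)$. We also show that the largest value of $\tau/\nu$ over all densities has order $r/\log r$. The proof adapts the online triangle packing process of Bennett, Cushman and Dudek to hypergraphs and pairs it with a dual process that builds a cover.
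\end{abstract}

\maketitle

\section{Introduction}

Many of the best known packings and covers in random structures come from simple random processes. The \emph{random greedy packing process} examines the candidates in random order and keeps each one that is compatible with its earlier choices. Spencer~\cite{Spencer} and R\"odl and Thoma~\cite{RT} showed that it produces asymptotically optimal partial designs. The \emph{triangle-free process}, analyzed by Bohman~\cite{Bohman}, plays a similar role for covers, since the edges it rejects meet every triangle.

A third process was introduced by Bennett, Dudek and Zerbib~\cite{BDZ} and refined by Bennett, Cushman and Dudek~\cite{BCD}. In their \emph{online triangle packing process}, the edges of a random graph arrive one by one and wait in a pool. When a new edge forms a triangle with two waiting edges, one such triangle leaves the pool and joins the packing. The pool regulates its own size, because a larger pool is more likely to lose edges. A differential equation then gives the size of the packing.

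In this paper we use this mechanism twice, once to pack and once to cover. Let $H=H_r(n,p)$ be the random hypergraph on $[n]$ in which each $r$-set is an edge independently with probability $p$. We call the $(r-1)$-subsets of $[n]$ \emph{faces}. A \emph{packing} is a set of edges no two of which contain a common face. A \emph{cover} is a set of faces such that every edge contains at least one of them. We write $\nu(H)$ for the maximum size of a packing and $\tau(H)$ for the minimum size of a cover. Throughout,
\[
m=r-1,\qquad N=\binom{n}{r-1},\qquad d=(n-r+1)p,\qquad \lambda=\log\frac{r}{r-1},\qquad \eta=\frac{0.7}{r^2}.
\]
Thus $d$ is the expected number of edges containing a face, and $\E|H|=dN/r$. The uniformity $r$ is fixed, and \emph{w.h.p.}\ means with probability tending to one as $n\to\infty$. The two processes give the following bounds.

\begin{theorem}\label{thm:pack}
For fixed $r\ge3$ and $d>0$, w.h.p.
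\[
\nu(H)\ge\left(1-\left(\frac{\lambda}{d}\right)^{1/m}-o(1)\right)\frac Nr .
\]
\end{theorem}

\begin{theorem}\label{thm:cover}
For fixed $r\ge6$ and $d>0$, w.h.p.
\[
\tau(H)\le\left(1-(1-\eta)\left(1+\frac{md}{r(2-\eta)}\right)^{-1/m}+o(1)\right)N .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:process}. The random greedy bound of Basit and Galvin~\cite{BG} has $1/(md+1)$ in place of $\lambda/d$, so Theorem~\ref{thm:pack} improves on it for all $d\ge3$.

Our motivation is a generalization of Tuza's conjecture~\cite{Tuza}, which says that the triangles of any graph can be met by at most twice as many edges as there are triangles in a largest edge-disjoint family. Tuza's conjecture was proved for random graphs by Bennett, Cushman and Dudek~\cite{BCD} and, independently, by Kahn and Park~\cite{KP}. For any $r$-uniform hypergraph $G$ we have $\nu(G)\le\tau(G)\le r\nu(G)$, and Aharoni and Zerbib proposed that the factor $r$ can be roughly halved.

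\begin{conjecture}[Aharoni and Zerbib~\cite{AZ}]\label{conj:AZ}
Every $r$-uniform hypergraph $G$ satisfies $\tau(G)\le\left\lceil\frac{r+1}{2}\right\rceil\nu(G)$.
\end{conjecture}

The case $r=3$ contains Tuza's conjecture, and the complete $r$-uniform hypergraph on $r+1$ vertices attains equality. See \cite{AZ,Wang} for fractional versions. For random hypergraphs the following was known.

\begin{theorem}[Basit and Galvin~\cite{BG}]\label{thm:BG}
If $r\in\{3,4,5\}$, then for every $p=p(n)$ the hypergraph $H_r(n,p)$ w.h.p.\ satisfies Conjecture~\ref{conj:AZ}.
\end{theorem}

For $r\ge6$, Basit and Galvin proved that w.h.p.\ $\tau(H)\le Cr\,\nu(H)$, where $C=0.938$ always suffices and $C=\frac12+\varepsilon$ suffices when $r$ is large in terms of $\varepsilon$. They noted that their methods did not seem to reach the conjectured constant. Our main result reaches it in every uniformity.

\begin{theorem}\label{thm:main}
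For every $r\ge3$ and every $p=p(n)$, the hypergraph $H_r(n,p)$ w.h.p.\ satisfies Conjecture~\ref{conj:AZ}.
\end{theorem}

We also find the order of magnitude of the best constant. Let $\rho_r$ be the infimum of all $C$ such that, for every $p=p(n)$, w.h.p.\ $\tau(H)\le C\nu(H)$.

\begin{theorem}\label{thm:order}
As $r\to\infty$,
\[
\left(\frac12-o(1)\right)\frac{r}{\log r}\le\rho_r\le(6.239+o(1))\frac{r}{\log r}.
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:order} in Section~\ref{sec:order}. The upper bound in Theorem~\ref{thm:order} follows quickly from Pikhurko's construction of Tur\'an systems~\cite{Pik} together with Theorem~\ref{thm:pack}, or with the packing bound of~\cite{BG}. It implies Theorem~\ref{thm:main} only for very large $r$. The covering process is what allows us to treat every $r\ge6$.

\section{Finding a packing and a cover through the random processes}\label{sec:process}

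\subsection{Outline of the algorithms}

Give every face and every $r$-set an independent uniform \emph{label} in $[0,1]$. We think of the label as an arrival time.

In the \emph{online packing process} the faces arrive. Each face is \emph{absent}, \emph{unmatched} or \emph{matched}, and initially all are absent. When $\sigma$ arrives, we look for edges of $H$ that contain $\sigma$ and whose other $m$ faces are all unmatched. If there is none, $\sigma$ becomes unmatched. Otherwise the one with the least label joins the packing, and its $r$ faces become matched. This is the process of~\cite{BCD}, with faces in the role of graph edges.

In the \emph{online covering process} the edges arrive, and the pool consists of \emph{waiting} edges. Each face is \emph{free}, \emph{held} or \emph{chosen}, and initially all are free. When an edge $e\in H$ arrives, we do one of the following.
\begin{enumerate}[(i)]
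\item If $e$ contains a chosen face, we do nothing.
\item If all faces of $e$ are free, then $e$ starts waiting and its faces become held.
\item Otherwise, let $\sigma$ be the held face of $e$ with the least label, and let $e'$ be the waiting edge containing $\sigma$. Then $\sigma$ becomes chosen, $e'$ stops waiting, and the other faces of $e'$ become free.
\end{enumerate}
By induction, the waiting edges form a packing, their faces are exactly the held faces, and every edge that has arrived is waiting or contains a chosen face. So at the end, the chosen faces together with one face from each waiting edge form a cover.

The point of waiting is that each chosen face pays for two previously uncovered edges. The pool needed for this is small. It stops growing when cases (ii) and (iii) are about equally likely, which happens when about a $(\log 2)/r$ fraction of the unchosen faces are held.

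\subsection{Preliminaries}

In this section $d$ is a positive constant. To derive differential equations we need to know that distinct faces behave almost independently. We obtain this from locality, in the spirit of \cite{Spencer,KP,BG}.

Let $I$ be the incidence graph of $H$. Its \emph{nodes} are the faces and the edges of $H$, and a face is adjacent to the edges containing it. Both processes have the following form. Every node has a state from a fixed finite set, and the nodes are activated in the order of their labels. Activating $x$ changes only states within distance $3$ of $x$. The change depends only on the isomorphism type of the ball of radius $3$ around $x$, with its labels and current states. By symmetry, the state of a face at a given time has the same distribution for all faces.

\begin{lemma}\label{lem:indep}
Fix $j$, and consider either process. Let $\sigma_0,\sigma_1,\dots,\sigma_j$ be distinct faces and let $s\in[0,1]$. The joint distribution of the states of $\sigma_1,\dots,\sigma_j$ just before time $s$ is within total variation distance $o(1)$ of the product of its marginals, uniformly in $s$ and the faces. The joint distribution changes by only $o(1)$ if we first delete from $H$ a given $r$-set, or all edges containing $\sigma_0$.
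\end{lemma}

\begin{proof}
A \emph{chain} from a face $\sigma$ is a sequence of nodes $x_1,x_2,\dots$ with decreasing labels such that $\operatorname{dist}(\sigma,x_1)\le3$ and $\operatorname{dist}(x_i,x_{i+1})\le6$ for all $i$. Suppose that all chains from $\sigma$ stay within distance $6q$ of $\sigma$. Then activating only the nodes within that distance gives the correct state of $\sigma$ at all times. Indeed, any state read by a node on a chain was written only by earlier nodes within distance $6$ of it, and these nodes also lie on chains. In this case the history of $\sigma$ is a fixed function of the labelled ball of radius $6q+4$ around $\sigma$.

Suppose instead that some chain from $\sigma$ reaches distance more than $6q$, and take a shortest such chain. It has more than $q$ nodes. By minimality, its nonconsecutive nodes are at distance more than $6$. Hence the set of its first $q$ nodes determines their order up to reversal. This set lies in a subtree of $I$ that contains $\sigma$ and has at most $6q+1$ nodes.

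The expected number of subtrees with $k$ nodes rooted at $\sigma$ is at most $(4(d+r))^k$. To see this, note that there are at most $4^k$ shapes, that a child of an edge has at most $r$ choices, and that a child of a face has $n-r+1$ choices, each present with probability $p$. A subtree with $k$ nodes has $2^k$ subsets, and the labels are independent of $I$. So the probability that some chain reaches distance more than $6q$ is at most $C^q/q!$, where $C=C(r,d)$. The same bound holds after the deletions in the statement.

As $C^q/q!\to0$, it remains to prove the lemma for the labelled balls of a fixed even radius around $\sigma_1,\dots,\sigma_j$. Let $H_1,\dots,H_j$ be independent labelled copies of $H$, and let $B_i$ be the ball around $\sigma_i$ in $H_i$. Since the radius is even, $B_i$ contains all faces of its edges. Explore $B_i$ by breadth-first search, querying the $r$-sets $\sigma\cup\{v\}$ at each face $\sigma$ not on its boundary. When such an $r$-set is found to be an edge, call $v$ a \emph{new vertex} of that exploration.

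The balls have bounded expected size and $p\to0$. Hence w.h.p.\ no new vertex lies in $\sigma_0\cup\dots\cup\sigma_j$, and no two explorations share a new vertex. Every face of $B_i$ consists of vertices of $\sigma_i$ and new vertices of the $i$th exploration, and every face of $B_i$ other than $\sigma_i$ contains such a new vertex. So w.h.p.\ no two of the balls share a face, and none contains $\sigma_0$.

Now generate $H$ by performing the $j$ explorations in turn. In the $i$th one, use $H_i$ to answer every query that has not been answered before. An earlier answer can disagree with $H_i$ only if two of the balls share a face. Thus w.h.p.\ the balls in $H$ are $B_1,\dots,B_j$, and they are unaffected by deleting the edges containing $\sigma_0$. Finally, deleting a given $r$-set changes $H$ with probability $p=o(1)$.
\end{proof}

Adding or deleting an edge changes each of $\nu$ and $\tau$ by at most one. The Efron--Stein inequality therefore bounds their variances by $\binom nr p=O(N)$, and so w.h.p.
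\begin{equation}\label{eq:conc}
\nu(H)=\E\nu(H)+o(N),\qquad \tau(H)=\E\tau(H)+o(N).
\end{equation}

\subsection{Tracking the unmatched faces}

In the packing process, let $y_n(s)$ be the probability that a given face is unmatched at time $s$. Condition on the face $\sigma$ having label $s$. Before time $s$ the edges containing $\sigma$ have no effect, so the other faces evolve as if these edges were deleted.

Let $K$ be the number of vertices $v\notin\sigma$ such that the $m$ faces of $\sigma\cup\{v\}$ other than $\sigma$ are all unmatched just before time $s$. Different vertices $v$ give disjoint sets of faces. By Lemma~\ref{lem:indep} with $j=m$ and $j=2m$, the variable $K/(n-r+1)$ has mean $y_n(s)^m+o(1)$ and variance $o(1)$. The edges containing $\sigma$ are independent of $K$. Hence $\sigma$ becomes unmatched with probability
\[
\E(1-p)^K=e^{-dy_n(s)^m}+o(1).
\]
In that case the number of unmatched faces increases by one, and otherwise it decreases by $m$. Summing over $\sigma$ and integrating over its label gives $y_n(0)=0$ and
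\[
y_n'=re^{-dy_n^m}-m+o(1),
\]
uniformly on $[0,1]$. For fixed $\varepsilon>0$ and large $n$, the right-hand side is negative whenever $y_n\ge(\lambda/d)^{1/m}+\varepsilon$. Therefore
\begin{equation}\label{eq:y}
y_n(1)\le(\lambda/d)^{1/m}+o(1).
\end{equation}

\subsection{Tracking the waiting edges}

Now let $r\ge6$ and consider the covering process. Let $u_n(s)$ be the probability that a given face is not chosen at time $s$, and let $w_n(s)$ be the probability that it is held. Condition on an $r$-set $e$ being an edge with label $s$. Before time $s$ the process evolves as if $e$ were deleted. By Lemma~\ref{lem:indep}, case (ii) occurs with probability $(u_n-w_n)^r+o(1)$, and case (iii) occurs with probability $u_n^r-(u_n-w_n)^r+o(1)$.

Case (ii) creates $r$ held faces. Case (iii) creates one chosen face and removes $r$ held faces. Edges arrive at total rate $dN/r$. By Gronwall's inequality, $(u_n,w_n)$ therefore converges uniformly on $[0,1]$ to the solution of
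\[
u'=-\frac dr\bigl(u^r-(u-w)^r\bigr),\qquad w'=d\bigl(2(u-w)^r-u^r\bigr),\qquad u(0)=1,\quad w(0)=0.
\]
Since $u'\ge-\frac dr u^r$, the function $u$ stays positive. Put $\xi=w/u$. The system becomes
\begin{equation}\label{eq:xi}
\xi'=du^m\,G(\xi),\qquad (u^{-m})'=\frac{md}{r}\bigl(1-(1-\xi)^r\bigr),
\end{equation}
where
\[
G(\xi)=1-\bigl(1-(1-\xi)^r\bigr)\left(2-\frac\xi r\right).
\]

We have $G(0)=1$. At $\xi=0.7/r$ we have $(1-\xi)^r\le e^{-0.7-0.245/r}\le\frac12-\frac{0.1}{r}$, so
\[
G(0.7/r)\le-\frac{0.2}{r}+\frac{0.7}{r^2}<0.
\]
Thus the least positive zero $\xi^*$ of $G$ satisfies $\xi^*/r<\eta$. By \eqref{eq:xi}, $\xi$ never leaves $[0,\xi^*]$. It follows that
\[
1-(1-\xi)^r\le1-(1-\xi^*)^r=\frac1{2-\xi^*/r}\le\frac1{2-\eta}.
\]
Integrating the second equation of \eqref{eq:xi}, we conclude that
\begin{equation}\label{eq:u}
u(1)\ge\left(1+\frac{md}{r(2-\eta)}\right)^{-1/m}\qquad\text{and}\qquad \frac{w(1)}{r}\le\eta\,u(1).
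\end{equation}

\subsection{Proofs of Theorems~\ref{thm:pack} and~\ref{thm:cover}}

At time $1$ every face has arrived, so the packing process produces a packing of expected size $(1-y_n(1))N/r$. The covering process produces a cover of expected size $(1-u_n(1)+w_n(1)/r)N$. The theorems now follow from \eqref{eq:conc}, \eqref{eq:y} and \eqref{eq:u}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the covering process for moderate $d$. For large $d$ we follow~\cite{BG} and use a cover of the complete hypergraph. Let $T_r$ be the least number such that, for every $n$, the complete $r$-uniform hypergraph on $[n]$ has a cover of size at most $T_rN$. This is the Tur\'an density $t(r,r-1)$, and always $\tau(H)\le T_rN$.

The following bounds are known. Part (ii) is due to de Caen, Kreher and Wiseman~\cite{DKW}. Part (iii) is Sidorenko's refinement~\cite{Sid} of a construction of Frankl and R\"odl~\cite{FR}, in the form used in~\cite{BG}. We include the short proofs.

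\begin{lemma}\label{lem:turan}
Let $r\ge4$ and $m=r-1$.
\begin{enumerate}[(i)]
\item $T_r\le T_{r-1}$.
\item If $m$ is even, then $T_r\le\frac14+2^{-m}$.
\item For every integer $l\ge2$,
\[
T_r\le S(m,l):=\frac12\left[\frac1l+\left(3+\frac m{l-1}\right)\left(1-\frac1l\right)^m\right].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we construct a random cover and bound the probability that it contains a given face.

(i) Permute an optimal cover of the complete $(r-1)$-uniform hypergraph at random. Take the faces whose $r-2$ smallest vertices form a member of it.

(ii) Split $[n]$ into two parts at random, and mark each crossing pair with probability $\frac12$. Take every face inside one part. Also take every face that has an even number of vertices in each part and contains an even number of marked pairs. A face is taken with probability $2^{1-m}+\frac12(\frac12-2^{1-m})=\frac14+2^{-m}$.

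An $r$-set $e$ has an odd number $a$ of vertices in one of the parts. Deleting one of these vertices gives a face with an even number of vertices in each part. In these $a$ faces together, each marked pair of $e$ is counted $a-1$ times. As $a$ is odd, one of the faces contains an even number of marked pairs.

(iii) Color the vertices independently and uniformly with $\mathbb Z_l$, and choose a uniform $j\in\mathbb Z_l$. For a set $A$, let $g(A)$ be $j$ plus the sum of its colors, and let $z(A)$ be the number of colors missing from $A$. Call a face \emph{rich} if it contains every color at least twice. Assign an independent uniform bit to every $l$-set of vertices. For a rich face $\sigma$, let $q(\sigma)$ be the sum modulo $2$ of the bits of the $2^l$ sets formed by selecting, for each color, one of the two largest vertices of that color in $\sigma$.

Take $\sigma$ if $g(\sigma)\in\{0,\dots,z(\sigma)\}$ and either $\sigma$ is not rich or $q(\sigma)=0$. This happens with probability
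\[
\frac1l\left(\E z(\sigma)+\frac12+\frac12\,\mathbb P(\sigma\text{ is not rich})\right)\le S(m,l),
\]
because $\E z(\sigma)=l(1-1/l)^m$ and $\mathbb P(\sigma\text{ is not rich})\le l(1-1/l)^m(1+m/(l-1))$.

An $r$-set $e$ contains $l-z(e)$ colors, so one of them, say $i$, satisfies $g(e)-i\in\{0,\dots,z(e)\}$. Every face obtained from $e$ by deleting a vertex of color $i$ meets the condition on $g$. If one of these faces is not rich, it is taken. Otherwise $e$ has at least three vertices of color $i$. Deleting each of the three largest in turn gives three values of $q$ with even sum, so one of them is $0$.
\end{proof}

By Theorem~\ref{thm:BG} we may assume that $r\ge6$. Write
\[
c=\frac1r\left\lceil\frac{r+1}2\right\rceil,\qquad \Phi(y)=\left(1+\frac{y^{-m}}{2r+1}\right)^{-1/m}.
\]
We must show that w.h.p.\ $\tau(H)\le cr\,\nu(H)$. The next lemma compares our bounds.

\begin{lemma}\label{lem:compare}
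If $r\ge6$ and $0<y\le(5\lambda/2)^{1/m}$, then
\[
\min\bigl\{T_r,\ 1-(1-\eta)\Phi(y)\bigr\}<c(1-y).
\]
\end{lemma}

\begin{proof}
Let $\Delta(y)=c(1-y)-1+(1-\eta)\Phi(y)$. With $\kappa=1/(2r+1)$ we have $\Phi'(y)=\kappa(y^m+\kappa)^{-1-1/m}$, which is decreasing. So $\Delta$ is concave.

First consider $y_1=(5\lambda/2)^{1/m}$. Since $m\lambda\ge1-\frac1{2m}\ge0.9$,
\[
1-(1-\eta)\Phi(y_1)\le\eta+\frac{y_1^{-m}}{m(2r+1)}\le\frac{0.7}{r^2}+\frac{0.4}{1.8\,r}<\frac{0.35}r.
\]
On the other hand, $5\lambda/2\le2.5\log1.2<e^{-0.78}$, so $1-y_1\ge1-e^{-0.78/m}\ge0.78/r$. As $c>\frac12$, we get $\Delta(y_1)>0$.

In Appendix~\ref{app} we find, for each $r\ge6$, a number $t$ with $T_r<t<c$ such that
\begin{equation}\label{eq:Q}
Q:=(2r+1)\left(1-\frac tc\right)^m\left[\left(\frac{1-\eta}{1-t}\right)^m-1\right]>1.
\end{equation}
Put $y_0=1-t/c$. Then \eqref{eq:Q} rearranges to $(1-\eta)\Phi(y_0)>1-t$, that is, to $\Delta(y_0)>0$. If $y\le y_0$, then $c(1-y)\ge t>T_r$. If $y_0<y\le y_1$, then $\Delta(y)>0$ by concavity.
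\end{proof}

We now prove the theorem. By passing to subsequences, we may assume that $d$ has a limit in $[0,\infty]$. If the limit is positive and finite, we may take $d$ to be constant. Indeed, under the natural coupling this changes $o(N)$ edges w.h.p., and each of our comparisons below has a margin of order $N$.

\emph{Case 1: $d\to0$.} Let $Y$ count the pairs of edges that share a face. Then $\tau(H)\le|H|$, $\nu(H)\ge|H|-Y$ and $\E Y\le rd\,\E|H|$. We may assume that $\E|H|$ is bounded or tends to infinity. In the first case w.h.p.\ $Y=0$, and in the second w.h.p.\ $Y=o(|H|)$. In both cases w.h.p.\ $\tau(H)\le2\nu(H)$.

\emph{Case 2: $0<d\le2/5$.} Keep each edge whose label is smaller than the labels of all other edges sharing a face with it. The kept edges form a packing. An edge shares a face with at most $rd$ other edges in expectation, so by Jensen's inequality it is kept with probability at least $1/(1+rd)$. Since $\tau(H)\le|H|$, it follows from \eqref{eq:conc} that w.h.p.
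\begin{equation}\label{eq:small}
\tau(H)\le(1+rd+o(1))\,\nu(H).
\end{equation}
This suffices, as $1+2r/5<(r+1)/2$ for $r\ge6$.

\emph{Case 3: $2/5<d<\infty$.} Put $y=(\lambda/d)^{1/m}$. From $m\lambda\le1-\frac1{2m}+\frac1{3m^2}$ we obtain
\[
(2r+1)m\lambda\le2r-\frac5{6m}+\frac1{m^2}\le2r-\frac{0.7}{r}=r(2-\eta),
\]
where the second inequality is equivalent to $0.8m^2\ge m+6$. Hence
\[
\frac{md}{r(2-\eta)}\le\frac{y^{-m}}{2r+1}.
\]
By Theorems~\ref{thm:pack} and~\ref{thm:cover}, w.h.p.
\[
r\nu(H)\ge(1-y-o(1))N,\qquad \tau(H)\le\bigl(\min\{T_r,\,1-(1-\eta)\Phi(y)\}+o(1)\bigr)N.
\]
Lemma~\ref{lem:compare} finishes this case.

\emph{Case 4: $d\to\infty$.} Since $\nu$ is monotone, Theorem~\ref{thm:pack} gives $r\nu(H)\ge(1-o(1))N$ w.h.p. By Lemma~\ref{lem:turan}, $\tau(H)\le T_5N\le\frac5{16}N$, and $\frac5{16}<c$. \qed

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

We write $o_r(1)$ for a quantity that tends to zero as $r\to\infty$.

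For the upper bound we use Pikhurko's theorem~\cite{Pik} that $T_r\le6.239/r$ for all $r\ge2$. Again we may assume that $d$ has a limit. Case 1 above deals with $d\to0$. The proof of \eqref{eq:small} is valid for every constant $d$, so if the limit is at most $1/\log r$, then w.h.p.\ $\tau(H)\le(2+r/\log r)\nu(H)$. If the limit is larger, then monotonicity, Theorem~\ref{thm:pack} and $\lambda\le1/m$ give w.h.p.
\[
\nu(H)\ge\left(1-\left(\frac{\log r}{m}\right)^{1/m}-o(1)\right)\frac Nr=(1-o_r(1))\frac{N\log r}{r^2}.
\]
Together with $\tau(H)\le6.239N/r$, this proves the upper bound.

For the lower bound we need to limit the size of a packing. We count packings by the method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:upper}
If $d$ is a constant with $rd\ge4$, then w.h.p.\ $\nu(H)\le2\log(rd)N/r^2$.
\end{lemma}

\begin{proof}
Let $V=\binom nr$, $\gamma=1-r^2/N$ and $M=\lceil2\log(rd)N/r^2\rceil$. Call two $r$-sets \emph{neighbors} if they share a face, and count each $r$-set as its own neighbor. Let $\mathcal A$ be a nonempty family of $r$-sets, with $d_\sigma$ members containing the face $\sigma$. By the Cauchy--Schwarz inequality, the average number of neighbors in $\mathcal A$ of a member of $\mathcal A$ is
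\[
\frac1{|\mathcal A|}\sum_\sigma d_\sigma^2-(r-1)\ge\frac{r^2|\mathcal A|}{N}-r.
\]

Let $P$ be a packing of size $M$ in the complete hypergraph. Start with the family $\mathcal A$ of all $r$-sets. Repeatedly take the member $e$ of $\mathcal A$ with the most neighbors in $\mathcal A$, breaking ties by a fixed order. If $e\notin P$, delete $e$. If $e\in P$, record the current size of $\mathcal A$ and delete all neighbors of $e$. This records positive integers $a_1,\dots,a_M$ that determine $P$ and satisfy $a_1\le V$ and $a_{i+1}\le\gamma a_i+r$.

We bound the number of such sequences by a volume. Their unit cubes $\prod_i[a_i,a_i+1)$ are disjoint and lie in the region
\[
x_i\ge0,\qquad x_1\le V+1,\qquad x_{i+1}\le\gamma x_i+r+1.
\]
Put $h=(r+1)/(1-\gamma)$ and $z_i=\gamma^{1-i}(x_i-h)$. In this region $V+1\ge z_1\ge\dots\ge z_M\ge-h\gamma^{-M}$. Since $h\gamma^{-M}=O(N)=o(V)$, its volume is at most
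\[
\gamma^{M(M-1)/2}\,\frac{((1+o(1))V)^M}{M!}.
\]
As $pV=dN/r$, the expected number of packings of size $M$ in $H$ is at most
\[
\left((1+o(1))\frac{e\,dN}{rM}\exp\left(-\frac{r^2M}{2N}\right)\right)^M=\left(\frac{e+o(1)}{2\log(rd)}\right)^M=o(1).\qedhere
\]
\end{proof}

Now let $r$ be large, and take $d=\log^2r$ and $\varepsilon=2/\log r$. A family of at most $(1-\varepsilon)N/r$ faces covers at most $(1-\varepsilon)\binom nr$ of the $r$-sets. It is therefore a cover of $H$ with probability at most $e^{-\varepsilon dN/r}=r^{-2N/r}$. There are at most $(er)^{N/r}$ such families, so w.h.p.\ $\tau(H)>(1-\varepsilon)N/r$. By Lemma~\ref{lem:upper}, w.h.p.
\[
\frac{\tau(H)}{\nu(H)}\ge\frac{(1-\varepsilon)r}{2\log(r\log^2r)}=\left(\frac12-o_r(1)\right)\frac r{\log r}.
\]
This proves the lower bound. \qed

\section{Concluding remarks}

For triangles in random graphs, Bennett, Cushman and Dudek~\cite{BCD} conjectured that the ratio of the covering and packing numbers never asymptotically exceeds its value $3/2$ in the dense range. The analogous statement for $H_r(n,p)$ is false when $r$ is large. The ratio $\tau/\nu$ is asymptotically at most $rT_r\le6.239$ when $d\to\infty$, yet it has order $r/\log r$ when $d=\log^2r$.

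We have not determined the leading constant in Theorem~\ref{thm:order}. We expect that Lemma~\ref{lem:upper} is asymptotically sharp near the worst density, and that Tur\'an systems are already nearly optimal covers there. This suggests the following.

\begin{conjecture}
As $r\to\infty$, we have $\rho_r=\left(\frac12+o(1)\right)r^2T_r/\log r$.
\end{conjecture}

\appendix
\section{Calculations}\label{app}

For each $r\ge6$ we exhibit $t$ with $T_r<t<c$ that satisfies \eqref{eq:Q}.

\subsection*{The range $6\le r\le12$}
The bounds on $T_r$ below come from Lemma~\ref{lem:turan}, with $S(10,3)=0.23603\ldots$ used for $r=11,12$. The values of $Q$ are rounded down.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
r&6&7&8&9&10&11&12\\\hline
c&2/3&4/7&5/8&5/9&3/5&6/11&7/12\\
T_r\le&5/16&17/64&17/64&65/256&65/256&0.2361&0.2361\\
t&0.32&0.27&0.27&0.255&0.255&0.237&0.237\\
Q&2.58&1.63&2.39&1.23&1.77&1.008&1.41
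\end{array}
\]
The closest case is $r=11$. There $(1-t/c)^{10}=0.5655^{10}>0.003344$ and $((1-\eta)/0.763)^{10}>14.11$, so $Q>23\cdot0.003344\cdot13.11>1.008$.

\subsection*{The range $r\ge13$}
Here $m\ge12$. Put $L=\log m$ and take $t=L/m$, which is less than $c$.

We first show that $T_r<t$. By Lemma~\ref{lem:turan}(iii), it suffices to find $l$ such that
\[
F_l(m):=\frac ml+m\left(3+\frac m{l-1}\right)\left(1-\frac1l\right)^m-2\log m<0.
\]
The functions $me^{-\mu m}$ and $m^2e^{-\mu m}$ are convex where $\mu m\ge2+\sqrt2$. Hence $F_l$ is convex for $m\ge3.5\,l$. So the following endpoint values, rounded up, deal with $12\le m\le72$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
l&3&4&6&9\\\hline
[m_1,m_2]&[12,15]&[16,24]&[25,44]&[45,72]\\
F_l(m_1)&-0.13&-0.20&-0.17&-0.67\\
F_l(m_2)&-0.05&-0.09&-0.06&-0.37
\end{array}
\]
For $m>72$, take $l=\lfloor m/(L+2)\rfloor\ge11$. Then
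\[
\frac ml\le\frac{12}{11}(L+2),\qquad \frac m{l-1}\le\frac65(L+2),\qquad m\left(1-\frac1l\right)^m\le e^{-2}.
\]
Since $L>4$, this gives $F_l(m)\le1.26(L+2)+0.41-2L<0$.

It remains to verify \eqref{eq:Q}. Since $Q$ increases with $c$, we may replace $c$ by $(r+1)/(2r)$. Then
\[
\frac{1-t/c}{1-t}=1-\frac1x,\qquad\text{where}\quad x=\left(1+\frac2m\right)\left(\frac mL-1\right)>3.8.
\]
For such $x$ we have $-\log(1-1/x)\le(x(x-1))^{-1/2}\le1/(x-0.55)$. Moreover, $x-0.55\ge(m+2)/L-1.72$. Therefore
\[
-m\log\left(1-\frac1x\right)\le\frac{m}{(m+2)/L-1.72}\le L+0.65.
\]
The last inequality is equivalent to $(L+0.65)(1.72L-2)\le0.65m$. This holds at $m=12$, where the left side is less than $7.2$. It continues to hold for larger $m$, because the derivative $(3.44L-0.882)/m$ of the left side is less than $0.64$ for $m\ge12$.

Finally, $(1-\eta)^m\ge1-0.7/m$ and $(1-t)^m\le1/m$. Thus
\begin{align*}
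Q&\ge(2m+3)\left(1-\frac1x\right)^m\bigl[(1-\eta)^m-(1-t)^m\bigr]\\
&\ge e^{-0.65}\left(2+\frac3m\right)\left(1-\frac{1.7}m\right)
=e^{-0.65}\left(2-\frac{0.4}m-\frac{5.1}{m^2}\right)\ge1.93\,e^{-0.65}>1.
\end{align*}

\end{document}
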